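\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\odd}{\operatorname{odd}}

\title{A Min-Max Theorem for Decomposing a Group-Labelled Graph into Rooted Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be a subgroup of an arbitrary group $\Gamma$, and let $b$ be a vertex of an Eulerian $\Gamma$-labelled graph. We give an exact min-max formula for the largest $k$ such that the edges can be partitioned into $k$ circuits which begin at $b$ and have weight outside $\Lambda$. The case $\Gamma=\mathbb{Z}_2$ was solved by McCarty.

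We deduce the formula from a more general one, which also contains the theorems of Chudnovsky, Geelen, Gerards, Goddyn, Lohman, and Seymour and of Pap on vertex-disjoint paths. As a corollary, McCarty's flooding matroid exists for every group.
\end{abstract}

\section{Introduction}

We give an exact min-max formula (Theorem~\ref{thm:flooding}) for the problem below. Let $\Gamma$ be a group, which need not be finite or abelian, and let $\Lambda$ be a subgroup, which need not be normal. In a $\Gamma$-labelled graph the two directions of an edge carry inverse elements of $\Gamma$. A trail is \emph{non-zero} if the product of its labels lies outside $\Lambda$. A \emph{circuit} is a closed trail.

\begin{problem}\label{prob:flooding}
Let $b$ be a vertex of an Eulerian $\Gamma$-labelled graph. What is the largest number of non-zero circuits beginning at $b$ into which its edges can be partitioned?
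\end{problem}

\noindent The answer is taken to be $0$ when there is no such partition.

Motivated by vertex-minors, McCarty~\cite{McCarty} solved Problem~\ref{prob:flooding} for $\Gamma=\mathbb{Z}_2$. Her paper points to three further goals. The first is a min-max theorem for arbitrary groups; she reports work in preparation on this with Geelen and Wollan, which to our knowledge has not appeared. The second is a common generalization with the theorem of Chudnovsky, Geelen, Gerards, Goddyn, Lohman, and Seymour~\cite{CGGGLS} on vertex-disjoint non-zero paths. The third is to show that the matroid which drives her proof exists for every group. This paper achieves all three.

There has been recent progress on the first goal. Barabash, Geelen, McCarty, McFarland, and Wollan~\cite{BGMMW} proved a min-max theorem, with a polynomial-time algorithm, for signed graphs with ``free'' edges, which make every circuit through them count. For arbitrary $\Gamma$ and $\Lambda$, Eleftheriadis, McCarty, McFarland, Protopapas, and Wollan~\cite{EMMPW} determined the answer within a factor of two for $4$-edge-connected graphs. Kim, McCarty, and McFarland~\cite{KMM} characterized when all Eulerian trails between two vertices have the same weight, which is the question raised by $2$-edge-cuts. They note that even $\mathbb{Z}_2^2$ presents substantial difficulties for Problem~\ref{prob:flooding}.

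Theorem~\ref{thm:flooding} says that, once $2$-edge-cuts are suppressed, the only obstructions are small cuts and parity. Each parity obstruction lives in its own subgroup of $\Gamma$.

For the second goal we regard a decomposition as a packing whose unused edges stay attached to the root. This suggests the following problem, in which the graph need not be Eulerian.

\begin{problem}\label{prob:network}
Let $A\subseteq U\subseteq W$ be sets of vertices of a $\Gamma$-labelled graph, where $W$ meets every component and contains every vertex of odd degree. How many edge-disjoint non-zero trails between distinct vertices of $A$ can we find, if each vertex of $U$ may be visited at most once and every unused edge must be joined to $W$ by unused edges?
\end{problem}

When $A=U=W$ consists of vertices of degree one, this is Problem~\ref{prob:flooding}. When $U=W=V(G)$, it is the problem solved in~\cite{CGGGLS} for trivial $\Lambda$, and by Pap~\cite{Pap} in general. Our main result, Theorem~\ref{thm:network}, is a min-max formula for Problem~\ref{prob:network}. Its proof uses only Menger's theorem and Gallai's theorem on $A$-paths. The third goal is then a corollary; the terms are defined in Section~\ref{sec:cor}.

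\begin{corollary}\label{cor:matroid}
For every group $\Gamma$, subgroup $\Lambda$, and rooted Eulerian $\Gamma$-labelled graph, the systems of representatives of the optimal floodings are the bases of a matroid.
\end{corollary}

Section~\ref{sec:minmax} states the theorems and reduces them to an augmentation theorem. Section~\ref{sec:blossoms} shows how the parity obstructions arise. Section~\ref{sec:proof} finishes the proof, and Section~\ref{sec:cor} contains the corollaries.

\section{The min-max theorem}\label{sec:minmax}

\subsection*{Preliminaries}

Graphs are finite and may have loops and parallel edges. As in~\cite{McCarty}, an edge consists of two half-edges and can be directed in two ways, as an \emph{arc}. We write $E(X)$ and $\delta(X)$ for the sets of edges with two ends and with one end in $X$. A trail may consist of a single vertex, but a circuit has at least one edge. To \emph{insert} a circuit into a trail is to traverse it, in either direction, during a visit to a common vertex. We write $\chi_v$ for the unit vector indexed by $v$.

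Fix $\Gamma$ and $\Lambda$. We assume that $\Lambda\neq\Gamma$, since otherwise all of our results are trivial. It is useful to let an edge have several labels. So a \emph{labelling} $\gamma$ gives each arc $f$ a non-empty set $\gamma(f)\subseteq\Gamma$, with $\gamma(f^{-1})=\gamma(f)^{-1}$. Ordinary labellings use sets of size one, and the free edges of~\cite{BGMMW} have label set $\Gamma$. Every trail comes with a choice of one label for each of its arcs, and its \emph{weight} is their product. A trail is \emph{zero} if its weight is in $\Lambda$. An edge is \emph{zero} if all of its labels are in $\Lambda$, and $\gamma(F)$ denotes the number of non-zero edges in a set $F$.

A \emph{colour} is a right coset of $\Lambda$, and $\omega$ denotes the colour $\Lambda$. A trail of weight $g$ \emph{carries} a colour $\alpha$ to $\alpha g$, and it \emph{arrives with} the colour $\omega g$. We often cut a trail at a visit to a vertex and direct both halves towards that vertex. The trail is zero exactly when its halves arrive with the same colour, which we then call the colour of the visit.

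To \emph{shift} at $v$ by $g$ is to multiply the labels of arcs leaving $v$ by $g$ on the left, and those of arcs entering $v$ by $g^{-1}$ on the right. When an edge is \emph{subdivided}, one new edge inherits its labels and the other has the single label $1$. A \emph{refinement} is the result of a sequence of subdivisions and shifts, where we never shift at $b$ in Problem~\ref{prob:flooding}, or at a vertex of $A$ in Problem~\ref{prob:network}.

Let $W$ be as in Problem~\ref{prob:network}; for Problem~\ref{prob:flooding} take $W=\{b\}$. Vertices in $W$ are \emph{drains}. All others, including subdividing vertices, are \emph{sealed}. For a non-empty set $Y$ of sealed vertices, $|\delta(Y)|$ is even and positive. We call $Y$ a \emph{pocket} if $|\delta(Y)|=2$. Pockets induce connected subgraphs, and the union of two intersecting or adjacent pockets is a pocket. The \emph{core} is obtained by replacing each maximal pocket $Y$, with its incident edges, by one edge. The labels of this edge are the weights of the trails, in the corresponding direction, with edge-set $E(Y)\cup\delta(Y)$. The core has no pockets.

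In a solution to either problem, $E(Y)\cup\delta(Y)$ is entirely unused or is covered by a single passage through the pocket $Y$. So passing to the core does not change the answer. Neither does passing to a refinement.

\subsection*{Theorem statement}

A \emph{flooding} of an Eulerian graph with root $b$ is a partition of its edges into $\deg(b)/2$ circuits which begin at $b$. It is \emph{optimal} if it has as many non-zero circuits as possible, and $\tilde\nu(G,\gamma,b)$ denotes that number. This is the answer to Problem~\ref{prob:flooding}: cutting a non-zero circuit at $b$ leaves at least one non-zero piece, and appending a zero circuit to a non-zero one leaves it non-zero.

A set $Y$ of sealed vertices is \emph{$\gamma$-odd} if
\begin{enumerate}
\item there is a subgroup $\Delta$ of $\Gamma$ with $|\Delta:\Delta\cap\Lambda|\leq 2$ such that each edge of $E(Y)\cup\delta(Y)$ has all of its labels in $\Delta\cap\Lambda$ or all of its labels in $\Delta-\Lambda$, and
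\item $\gamma(E(Y)\cup\delta(Y))\not\equiv|\delta(Y)|/2\pmod 2$.
\end{enumerate}
Write $\odd_\gamma(G-X)$ for the number of $\gamma$-odd components of $G-X$. We identify components with their vertex-sets when convenient.

\begin{theorem}\label{thm:flooding}
For every Eulerian graph $G$ with a labelling $\gamma$ and a vertex $b$,
\[
\tilde\nu(G,\gamma,b)=\min\Bigl(\gamma'(E(X))+\tfrac12|\delta(X)|-\odd_{\gamma'}(G'-X)\Bigr),
\]
where $(G',\gamma')$ ranges over the refinements of the core, and $X$ over the subsets of $V(G')$ containing~$b$.
\end{theorem}

A $4$-edge-connected graph is its own core. If $\Lambda$ is normal, then an edge with labels in two cosets behaves as a free edge, so the core is described by the theorem of~\cite{KMM}. If $\Lambda$ is not normal, the formula remains exact, but we do not claim that the labels of the core can be found efficiently.

A \emph{network} is a tuple $N=(G,\gamma,A,U,W)$ as in Problem~\ref{prob:network}. Vertices of $A$ are \emph{terminals}, and vertices of $U$ are \emph{unit} vertices. An \emph{$A$-trail} joins two distinct terminals and makes no other visit to a terminal. A \emph{system} is a collection of edge-disjoint $A$-trails which together visit each unit vertex at most once. A component of the graph formed by its unused edges is \emph{stranded} if it contains no drain. Stranded components are Eulerian. A \emph{packing} is a system of non-zero trails with no stranded component, and $\nu(N)$ is the largest size of a packing. Discarding a trail never creates a stranded component.

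A \emph{certificate} for $N$ consists of a refinement $(G',\gamma')$ and disjoint sets $X\subseteq V(G')$ and $Z\subseteq U$. Its \emph{components} are those of $G'-X-Z$. The \emph{gates} of a component $Y$ are
\begin{itemize}
\item the vertices of $Y\cap U$ which are terminals or are joined to $X$ by a zero edge, and
\item the edges between $X$ and $Y$, other than zero edges whose end in $Y$ belongs to $U$.
\end{itemize}
Let $\beta(Y)$ be the number of gates. A component is \emph{odd} if it has no drain, has no neighbour in $Z$, and is $\gamma'$-odd. If $q$ components are odd, the \emph{value} of the certificate is
\begin{equation}\label{eq:value}
|Z|+\gamma'(E(X))+\sum_Y\lfloor\beta(Y)/2\rfloor-q.
\end{equation}

\begin{theorem}\label{thm:network}
For every network $N$, the number $\nu(N)$ is the minimum value of a certificate for the core of $N$.
\end{theorem}

We begin with the easy direction. Given a certificate and a system, cut each trail which avoids $Z$ at all of its visits to $X$. The pieces are \emph{segments}. A segment is either an edge of $E(X)$ or \emph{belongs} to the unique component that it meets.

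\begin{lemma}\label{lem:easy}
Consider any certificate and system.
\begin{enumerate}
\item[(a)] Each non-zero segment belonging to a component $Y$ can be assigned two gates of $Y$ which lie on it, so that no gate is assigned twice. We say that it \emph{occupies} them.
\item[(b)] If $|\delta(Y)|/2$ non-zero segments belong to an odd component $Y$, then $Y$ contains a stranded component.
\end{enumerate}
Consequently $\nu(N)$ is at most the value of any certificate.
\end{lemma}

\begin{proof}
An end of the segment which lies in $Y$ is a terminal, and we take it. At an end in $X$ we take the incident edge of the segment if it is a gate, and otherwise the end of that edge in $Y$. A unit vertex is visited only once. So the two choices coincide only if all edges of the segment are zero, and different segments receive different gates. This proves (a).

In (b) the segments use all of $\delta(Y)$. Since $|\Delta:\Delta\cap\Lambda|\le2$, each contains an odd number of non-zero edges. By the parity condition they miss an edge of $E(Y)$, and this edge is stranded.

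Finally, at most $|Z|$ trails of a packing meet $Z$, and every other trail has a non-zero segment. By (a) and (b), the remaining terms of~\eqref{eq:value} bound the number of non-zero segments.
\end{proof}

\begin{lemma}\label{lem:leaf}
Moving a terminal $a$ of degree one into $X$ does not increase the sum of the first three terms of~\eqref{eq:value}, and leaves every odd component intact.
\end{lemma}

\begin{proof}
If $a\in Z$, the first term drops by one and the others gain at most one in total. If $a$ is in a component with other vertices, that component loses the gate $a$ and gains at most one gate. If $\{a\}$ is a component, its edge contributes $1$ when it is a non-zero edge to $X$ and $0$ otherwise, both before and after the move. None of the affected components was odd.
\end{proof}

To \emph{explode} a vertex is to replace it by terminals of degree one, one for each incident half-edge. Theorem~\ref{thm:flooding} follows from Theorem~\ref{thm:network} by exploding $b$ and taking $A=U=W$. Indeed, by Lemma~\ref{lem:leaf} we may assume that $A\subseteq X$, and then $Z=\emptyset$ and $\beta(Y)=|\delta(Y)|$.

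\subsection*{Proof outline}

We strengthen Theorem~\ref{thm:network} in two ways. First, we keep track of zero trails. A \emph{routing} is a system with no stranded component in which every zero trail is directed and ends at a terminal of degree one. Its zero trails are \emph{feeders}, and their heads are \emph{sinks}. Its \emph{profile} is the vector $x\in\{-1,0,1\}^A$ which is $-1$ at sinks, $1$ at all other ends of trails, and $0$ elsewhere. The number of non-zero trails is $\val(x)=\frac12\sum_a x(a)$. A profile $x$ is \emph{augmentable} if $x+\chi_s+\chi_t$ is a profile for some terminals $s$ and $t$, possibly equal.

Second, we ask more of the odd components. An odd component $Y$ with $|\delta(Y)|=2d$ is \emph{flexible} if $E(Y)\cup\delta(Y)$ can be partitioned in each of the following ways. Here a segment is any trail with its ends in $X$ and its interior in $Y$.
\begin{enumerate}
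\item[(F1)] For any distinct $j,k\in\delta(Y)$: into $d-1$ non-zero segments and a zero segment using $j$ and $k$.
\item[(F2)] For any $k\in\delta(Y)$, $u\in Y$, and colour $\alpha$: into $d-1$ non-zero segments and two trails from $X$ to $u$, of which one begins with $k$ and the other does not arrive with $\alpha$.
\end{enumerate}
Let $\tau(N)$ be the minimum of~\eqref{eq:value} when $q$ counts only the flexible components. Then $\nu(N)\le\tau(N)$. A profile $x$ is \emph{resolved} if it is augmentable or $\tau(N)\le\val(x)$. A network is \emph{solid} if every vertex of every pocket has degree two.

\begin{theorem}\label{thm:aug}
Every profile of a solid network is resolved.
\end{theorem}

The core is solid, and the profile of a maximum packing is not augmentable. So Theorem~\ref{thm:aug} gives $\tau=\nu$ for the core, which implies Theorem~\ref{thm:network}.

We prove Theorem~\ref{thm:aug} by induction on the sum of the degrees of the non-terminals; ``smaller'' always refers to this sum. The main step turns the neighbour $v$ of a sink $i$ into terminals. An augmentation in the smaller network changes the profile by only two units, and $i$ can absorb both. The difficulty is that unused edges may be left stranded at $v$. Accordingly, we write $N^v$ for the network obtained from $N$ by making $v$ a drain.

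Relaxing an instance by enlarging the root or the set of terminals is the strategy of~\cite{CGGGLS,McCarty}. Our odd components play the part of Edmonds' blossoms~\cite{EdmondsBlossom}; Pap~\cite{PapAlg} uses a related contraction method for paths. Changing a vector by two unit steps is borrowed from jump systems~\cite{BC}.

\section{Blossoms}\label{sec:blossoms}

This section proves the following lemma.

\begin{lemma}\label{lem:blossom}
Let $N$ be solid, and suppose that Theorem~\ref{thm:aug} holds for all smaller networks. Let $x$ be a profile of $N$ with a sink $i$ which is joined to a sealed vertex $v$ by a zero edge $e_0$. If $x+2\chi_i$ is a profile of $N^v$, then $x$ is resolved.
\end{lemma}

\subsection*{Two auxiliary lemmas}

In a \emph{signed graph} every edge is odd or even, and a trail is odd if it has an odd number of odd edges. An \emph{orientation} gives each half-edge a sign $\pm1$, so that the halves of an edge have equal signs exactly when the edge is odd. An oriented trail is \emph{alternating} if it enters and leaves each internal visit through half-edges of opposite signs. Every trail has an alternating orientation with a prescribed first sign. An alternating trail is odd exactly when its first and last half-edges have equal signs.

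Let $H$ be a connected signed graph with at least one edge, and let $p\in\mathbb{Z}^{V(H)}$. The \emph{excess} at $u$ of an oriented subgraph is $p(u)$ plus the sum of the signs at $u$. We call $H$ \emph{critical for $p$} if every edge lies in an odd circuit $L$ such that $H-E(L)$ has an orientation with excess zero everywhere. In particular $H$ is then $2$-edge-connected.

\begin{lemma}\label{lem:critical}
Let $H$ be critical for $p$, let $u,u'\in V(H)$, and let $\varepsilon,\varepsilon'\in\{\pm1\}$.
\begin{enumerate}
\item[(a)] There is a trail $R$ from $u$ to $u'$, which is odd exactly when $\varepsilon\ne\varepsilon'$, such that $H-E(R)$ has an orientation with excess $\varepsilon\chi_u+\varepsilon'\chi_{u'}$.
\item[(b)] Let $Q$ be an alternating trail from $u$ to $u'$ with end signs $\varepsilon,\varepsilon'$ and no edge in $H$. Then $H\cup Q$ is critical for $p-\varepsilon\chi_u-\varepsilon'\chi_{u'}$, where $p$ is zero on new vertices.
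\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a circuit $L$ through $u$ as in the definition. Orient it alternately from $u$, beginning and ending with the sign $\varepsilon$. This gives an orientation $\phi$ of $H$ with excess $2\varepsilon\chi_u$. If $(u,\varepsilon)=(u',\varepsilon')$, let $R$ be trivial. Otherwise take also an orientation with excess $2\varepsilon'\chi_{u'}$. On the edges where the two differ, the signs of $\phi$ sum to $\varepsilon\chi_u-\varepsilon'\chi_{u'}$. At each vertex pair off half-edges of these edges with opposite signs, leaving one of sign $\varepsilon$ at $u$ and one of sign $-\varepsilon'$ at $u'$. These two are joined by an alternating trail $R$, and $\phi$ orients $H-E(R)$ as required.

For (b), the odd circuit $Q\cup R$ serves for the edges of $Q$. For an edge of $H$, use its old circuit and add the orientation of $Q$.
\end{proof}

\begin{lemma}\label{lem:order}
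Let $S$ and $S'$ be disjoint sets of vertices in an Eulerian graph. If no cut of size two separates them, then some Eulerian circuit visits $S,S',S,S'$ in this cyclic order.
\end{lemma}

\begin{proof}
All cuts are even, so Menger's theorem gives four edge-disjoint paths from $S$ to $S'$. Pair the half-edges at every vertex consistently with these paths. This partitions the edges into circuits. A circuit containing three of the paths has the required pattern. If there is no such circuit, then two circuits each meet both $S$ and $S'$. Now merge the circuits, two at a time, by insertion. Merging preserves the pattern. When two circuits which each meet both sets are merged, one of the two directions of insertion creates it.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:blossom}}

Assume that $x$ is not augmentable, and put $y=x+2\chi_i$. A \emph{near-routing} is a routing with profile $y$ in $N^u$ for some vertex $u$. Since $y$ is not a profile of $N$, a near-routing has exactly one stranded component in $N$, which we denote by $D$.

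\begin{claim}\label{clm:swap}
If the halves of a non-zero trail of a near-routing arrive at $w\in V(D)$ with colours $\alpha$ and $\alpha'$, then every Eulerian circuit of $D$ beginning at $w$ exchanges $\alpha$ and $\alpha'$.
\end{claim}

\begin{proof}
Inserting the circuit in either direction must make the trail zero.
\end{proof}

Let $\F$ be a near-routing, and let $L$ be an Eulerian circuit of $D$ together with a pair of colours which it exchanges. Carrying this pair along $L$ assigns a pair of colours to every visit of $L$. Every visit of a non-zero trail of $\F$, including its ends, also has a pair: the colours with which the halves arrive. Form a graph $K$ from $L$ and the non-zero trails by identifying two visits exactly when they are at the same vertex of $G$ and have the same pair. So $u\in V(K)$ has an image $\pi(u)\in V(G)$ and a pair $P_u$. Distinct vertices with the same image are \emph{twins}.

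Name the colours in each $P_u$ as $+1$ and $-1$, with $\omega$ named $+1$ at terminals. Call an edge of $K$ odd if its chosen label changes the names. Then $L$ is odd, and an $A$-trail of $K$ is non-zero exactly when it is odd. Orient each non-zero trail alternately, with sign $-1$ at both ends. The sign of a half-edge is then the name of the colour arriving along it.

A \emph{flower} consists of these data and a subgraph $H$ of $K$ such that $H$ contains $L$ and the non-terminal end of $e_0$, and is critical for the vector $p$ which sums the signs of the half-edges outside $H$. As each of its edges is in a circuit, $H$ contains no terminal.

Every near-routing with $v\in V(D)$ gives a flower. Indeed, $i$ is an end of a non-zero trail, since discarding a feeder from $i$ to a sink $j$ would give a routing of $N$ with profile $x+\chi_i+\chi_j$. By Claim~\ref{clm:swap} we can begin $L$ at $v$, with the pair of the visit next to $e_0$, and take $H=L$. In particular, flowers exist.

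A flower is \emph{closed} if every edge of a non-zero trail which lies between two visits to $V(H)$ is in $H$. By Lemma~\ref{lem:critical}(b), any flower can be made closed by enlarging $H$. In a closed flower, let $d\geq1$ be the number of non-zero trails meeting $H$. The $2d$ edges of $\delta_K(V(H))$ are its \emph{ports}; one of them is $e_0$.

\begin{claim}\label{clm:reroute}
In a closed flower we can reroute inside $H$ so as to partition $E(K)$ into odd $A$-trails and any one of the following:
\begin{enumerate}
\item[(a)] an even $A$-trail through two prescribed ports;
\item[(b)] two trails from terminals to a prescribed $u\in V(H)$, one using a prescribed port and the other arriving with a prescribed colour of $P_u$;
\item[(c)] an odd circuit of $H$ through a prescribed edge.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), apply Lemma~\ref{lem:critical}(a) to the ends and signs of the two ports in $H$, and use $R$ to join the ports. For (b), apply it to the port and to $u$ with the prescribed sign. Continue the port along $R$, and set aside another half-edge at $u$ of that sign. For (c), use the definition of criticality. In each case the remaining half-edges at each vertex of $H$ can be paired with opposite signs. This gives the required trails, together with some even circuits of $H$. As $H$ is connected, these can be inserted one at a time, and doing so changes no parity.
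\end{proof}

No unit vertex lies in $D$. So redistributing the edges of $K$ among trails never causes a unit vertex to be visited twice.

\begin{claim}\label{clm:clean}
The following hold in every flower.
\begin{enumerate}
\item[(a)] If $u\in V(H)$, then $\pi(u)$ is sealed and every edge of $G$ at $\pi(u)$ is in $K$.
\item[(b)] Let $u,u'$ be twins. There is no partition of $E(K)$ into $A$-trails, exactly one of them even, in which the even trail visits $u$ with a colour outside $P_{u'}$ and another trail visits $u'$.
\end{enumerate}
\end{claim}

\begin{proof}
For (a) we may assume that the flower is closed. Suppose that $\pi(u)$ is a drain or meets an unused edge outside $D$. Apply Claim~\ref{clm:reroute}(c) to an edge at $u$, and discard the circuit. Nothing is stranded, so $y$ is a profile of $N$, a contradiction.

Suppose that $\pi(u)$ is visited by a feeder with sink $j$. Apply Claim~\ref{clm:reroute}(b) with the port $e_0$ and a colour different from that of the visit. Join the trail arriving with this colour to the first half of the feeder. Discard the second half of the feeder and the trail from $i$. The result is a routing with profile $x+\chi_i+\chi_j$, a contradiction.

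In (b), join each half of the even trail to a half of the other trail at $\pi(u)$. Both new trails are non-zero, so $y$ is a profile of $N$, again a contradiction.
\end{proof}

\begin{claim}\label{clm:twins}
In a closed flower with $d\ge2$, no vertex of $H$ has a twin.
\end{claim}

\begin{proof}
Let $u\in V(H)$ have a twin $u'$. We first show that some pocket of $K$ contains both, where the drains of $K$ are its terminals. Suppose not. By Claim~\ref{clm:reroute}(c), there is a partition of $E(K)$ into an odd circuit $L'$ through $u$ or $u'$ and a set $\T$ of odd $A$-trails. For any such partition, the set $C$ of vertices lying on both $L'$ and a trail of $\T$ is non-empty.

\smallskip\noindent\emph{Case 1:} In some such partition, one twin is on $L'$ and the other is on a trail of $\T$.\smallskip

By symmetry, say that $u$ is on $L'$. We can arrange that $S=C\cup\{u'\}$ meets two trails of $\T$. For suppose that it meets only $T$. Identify the ends of $T$, and let $S'$ consist of the new vertex and the vertices of $T$ on other trails of $\T$. If a cut of size two in $T$ separated $S$ from $S'$, then its side containing $S$, together with $V(L')$, would be a pocket of $K$ containing $u$ and $u'$. So by Lemma~\ref{lem:order} we can reorder $T$ to meet another trail $T'$ between two visits to $S$. There we join each half of $T$ to a half of $T'$ so that both new trails are odd. Both meet $S$.

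Now $u'$ and some vertex of $C$ lie on different trails. Insert $L'$ into the latter trail. The two directions of insertion give the two colours of $P_u$ at $u$, and one of them is not in $P_{u'}$. This contradicts Claim~\ref{clm:clean}(b).

\smallskip\noindent\emph{Case 2:} Otherwise.\smallskip

Then $u,u'\in V(L')-C$, and no cut of size two in $L'$ separates $\{u,u'\}$ from $C$. By Lemma~\ref{lem:order}, we can partition $E(L')$ into two trails $L_1,L_2$ from some $w\in C$ to some $w'\in C$, with $u$ on $L_1$ and $u'$ on $L_2$. They have different parities. If one trail of $\T$ visited both $w$ and $w'$, we could exchange its subtrail between them for the $L_j$ of equal parity and be in Case~1. So $w$ and $w'$ lie on different trails $T$ and $T'$. Extend $L_1$ by a half of $T$ and a half of $T'$ to an even trail which visits $u$ with a colour outside $P_{u'}$. The other halves extend $L_2$ to an odd trail through $u'$. This again contradicts Claim~\ref{clm:clean}(b).

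\smallskip
So let $Y$ be the maximal pocket of $K$ containing $u$ and $u'$. Since $d$ trails meet $H$, we have $|\delta_K(Y\cup V(H))|\geq 2d=|\delta_K(V(H))|$. By submodularity, $Y\cap V(H)$ is a pocket. It is a proper subset of $V(H)$ because $d\ge2$. As $H$ is $2$-edge-connected, both edges leaving it are in $H$. Since $Y$ is connected, $Y\subseteq V(H)$.

The first part of the proof therefore applies to every vertex of $Y$, and shows that $Y$ contains all twins of its vertices. By Claim~\ref{clm:clean}(a), $\pi(Y)$ is a pocket of $N$. But $\pi(u)$ has degree at least four, and $N$ is solid.
\end{proof}

The next claim moves the stranded component until it meets a second trail. A similar idea appears in~\cite[Section~2]{EMMPW}.

\begin{claim}\label{clm:grow}
For every flower $H$ there is a closed flower $H^*$ with $d\geq2$ and $E(H)\subseteq E(H^*)$, possibly for a different near-routing.
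\end{claim}

\begin{proof}
We may assume that $H$ is closed and $d=1$. Let $J$ be the subgraph of $G$ formed by $D$ and the trail from $i$. A \emph{split} is a partition of $E(J)$ into a non-zero $A$-trail and a circuit through $v$. Splits exist by Claim~\ref{clm:reroute}(c). With the other trails of $\F$, each gives a near-routing whose stranded component is its circuit, and hence gives a flower.

Choose a split $(T,D)$ in which $T$, starting from $i$, has as few edges as possible after its last visit $w$ to $D$. Write $T=e_0T_1T_2$, where $T_1$ ends at this visit. If $T_1$ is trivial, put $D'=D$. Otherwise write an Eulerian circuit of $D$ as $L_1L_2^{-1}$, where $L_1$ and $L_2$ run from $v$ to $w$. By Claim~\ref{clm:swap}, the trails $e_0L_1$ and $e_0L_2$ arrive with different colours. So we may assume that $e_0L_1T_2$ is non-zero. It forms a split with $D'=T_1\cup L_2$.

By our choice, $T_2$ never returns to $Y=V(D)\cup V(D')$. If no other non-zero trail met $Y$, then $Y$ would be a pocket of $N$, by Claim~\ref{clm:clean}(a). This is impossible because $\deg(v)\geq4$. So some split has a circuit which is met by a second non-zero trail.

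Take the flower of this split. The second trail visits a vertex of $L$ itself, and not a twin of one: otherwise inserting $L$ into the trail from $i$ would contradict Claim~\ref{clm:clean}(b). Closing the flower thus gives $H^*$ with $d\ge2$. Put $B^*=\pi(V(H^*))$. By Claims~\ref{clm:clean}(a) and~\ref{clm:twins}, $E(B^*)=E(H^*)$, and only one edge of $J$ leaves $B^*\cup\{i\}$. The image of $H$ is a $2$-edge-connected subgraph of $J$ containing $v$, so it lies inside $B^*$.
\end{proof}

Choose a closed flower with $d\geq2$ and with $|E(H)|$ maximum. By Claim~\ref{clm:twins} we may identify $V(H)$ with a set $B$ of sealed vertices of $G$. Then $E(H)=E(B)$, and the ports form $\delta(B)$.

Every label of an edge $f\in E(B)$ acts on the pairs at its ends in the same way as the chosen label. To see this, apply Claim~\ref{clm:reroute}(c) to $f$ and insert the circuit into one of the trails. The two directions give zero trails which cross $f$ with the two colours. They must stay zero when the label of $f$ is changed, since $y$ is not a profile of $N$.

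Shift in $B$, along a spanning tree, so that all its vertices have the same pair $P$, with $\omega\in P$. Let $\Delta$ be the setwise stabilizer of $P$. The circuit $L$ exchanges the two colours, so $|\Delta:\Delta\cap\Lambda|=2$. Subdivide each port $j$ by a vertex $a_j$, giving the label $1$ to the edge between $a_j$ and $B$. Then shift at $a_j$ by an element of $\Delta$ so that the trail of $\F$ arrives at $a_j$ from outside with $\omega$. The edge $ia_{e_0}$ is now zero, because $e_0$ was originally zero.

The edges meeting $B$ form $d$ non-zero trails between the vertices $a_j$, together with the circuit $L$. So $B$ is $\gamma$-odd for the new labelling. It satisfies (F1) and (F2) by Claim~\ref{clm:reroute}(a) and (b).

Let $O$ be the network obtained by deleting $B\cup\{i,a_{e_0}\}$ and making the other vertices $a_j$ terminals. It is solid and smaller than $N$. The near-routing induces a routing of $O$ in which each $a_j$ is a sink; its profile $x_O$ has $\val(x_O)=\val(x)+1-d$. Suppose that $\tau(O)\le\val(x_O)$. By Lemma~\ref{lem:leaf} we may put every $a_j$ in $X$. Adding $i$ and $a_{e_0}$ to $X$ makes $B$ a flexible component, and so
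\[
\tau(N)\le\tau(O)+d-1\le\val(x),
\]
as required.

Otherwise $O$ has a routing with profile $x_O+\chi_s+\chi_t$. We extend it by a partition from (F1), joining the feeders at the vertices $a_j$ to the segments through $B$. There are four cases, up to symmetry.
\begin{enumerate}
\item Neither $s$ nor $t$ is of the form $a_j$. Use a zero segment from any other port to $e_0$, directed towards $i$. This gives the profile $x+\chi_s+\chi_t$.
\item Only $t=a_j$ is of this form. Leave $e_0$ and a zero segment between $e_0$ and $j$ unused. This gives $x+\chi_s+\chi_i$.
\item We have $s=t=a_j$. Use a zero segment directed from $e_0$ to $j$. This gives $x+2\chi_i$.
\item We have $s=a_j$ and $t=a_k$ with $j\ne k$. Leave a zero segment between $j$ and $k$ unused.
\end{enumerate}
In the first three cases nothing is stranded, so $x$ is augmentable, a contradiction.

In the last case we obtain a near-routing. Its stranded component consists of a trail $R$ in $H$ between the ends of $j$ and $k$, and a trail $Q$ which leaves $B$ by $j$ and returns by $k$. As $d\geq2$ and $H$ is connected, $R$ shares a vertex with a non-zero trail. So by Claim~\ref{clm:swap} the circuit $RQ^{-1}$ exchanges the colours of $P$. Use this circuit and pair to form the signed graph of the new near-routing. All visits to $B$ have the pair $P$, so this graph contains $H$, and the ports other than $j$ and $k$ keep their signs.

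Let $\varepsilon,\varepsilon'$ be the old signs of $j$ and $k$ in $B$. The trail $R$ is odd exactly when $\varepsilon\ne\varepsilon'$, so $Q$ is odd exactly when $\varepsilon=\varepsilon'$. Hence $Q$ has an alternating orientation with these end signs. By Lemma~\ref{lem:critical}(b), $H\cup Q$ is a flower. Now Claim~\ref{clm:grow} contradicts the choice of $H$. This proves Lemma~\ref{lem:blossom}.\qed

\section{Completing the proof}\label{sec:proof}

We first list the relaxations through which certificates can be pulled back.

\begin{lemma}\label{lem:lift}
We have $\tau(N)\leq\tau(N')$ whenever $N'$ is obtained from $N$ by
\begin{enumerate}
\item[(i)] replacing the label set of an edge by $\Gamma$;
\item[(ii)] making a sealed vertex a drain, or a unit vertex a terminal;
\item[(iii)] deleting an isolated terminal, or a zero edge whose ends are terminals;
\item[(iv)] moving one half-edge from a terminal to a new terminal; or
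\item[(v)] exploding a vertex outside $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii), use the same subdivisions, shifts, and sets. The number of gates does not increase, and no odd component contains a drain or meets an edge with label set $\Gamma$. In (iii), put the isolated terminal in $X$, or subdivide the edge by a vertex of $X$. A zero edge from $X$ to a terminal creates no new gate. In (iv) and (v), the new terminals may be assumed to lie in $X$, by Lemma~\ref{lem:leaf}. In (iv), the new terminal becomes a subdividing vertex, joined to the old terminal by a zero edge. In (v), identify the new terminals.
\end{proof}

The next lemma handles a stranded component which appears when an augmentation takes place away from the sink.

\begin{lemma}\label{lem:away}
Let $N$, $x$, $i$, $v$, and $e_0$ be as in the first two sentences of Lemma~\ref{lem:blossom}. Let $\F$ be a routing of $N$ with profile $x$ which leaves an edge at $v$ unused. Let $\F'$ be a routing of $N^v$ with $\val(x)+1$ non-zero trails. Suppose that both have a feeder to $i$ which reaches $e_0$ through the same half-edge $h$ at $v$. Suppose also that $\F'$ has a stranded component $D$ in $N$, with a non-zero Eulerian circuit beginning at $v$. Then $x$ is resolved.
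\end{lemma}

\begin{proof}
Form $N_0$ by deleting $e_0$ and moving $h$ from $v$ to $i$. We regard $\F$ and $\F'$ as routings of $N_0$ and $N_0^v$. Every profile of $N_0$ is a profile of $N$.

We first make $N_0$ solid. It is already solid unless $v$ lies in a pocket of $N_0$. In that case let $Y_0$ be the maximal such pocket. Since $\F$ leaves an edge at $v$ unused, it leaves all of $E(Y_0)\cup\delta(Y_0)$ unused. If a trail of $\F'$ crosses $Y_0$, then it covers exactly those of these edges which are not in $D$. We can then insert $D$ into the feeder of $\F$ at $v$. The other edges still form a trail through $Y_0$, so nothing is stranded, and $x+2\chi_i$ is a profile of $N$.

So assume that $\F'$ also avoids $Y_0$. Split the vertices of $Y_0$ along a trail covering $E(Y_0)\cup\delta(Y_0)$, turning $Y_0$ into a path of vertices of degree two. One copy of $v$ keeps the name $v$, and we still call the network $N_0$. The statements in the first paragraph remain true. Any pocket with a vertex outside the path could be changed to contain all of the path or none of it. The first is impossible by the maximality of $Y_0$, and the second gives a pocket of $N$. Hence $N_0$ is solid.

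The degree sum of the non-terminals has dropped by two. So by induction we may assume that $\tau(N_0)\le\val(x)$. Fix a certificate attaining $\tau(N_0)$, and apply the count in Lemma~\ref{lem:easy} to the $\val(x)+1$ non-zero trails of $\F'$. Only the unused component at $v$ can be stranded. Therefore $v$ lies in a flexible component $Y$ which has $d=|\delta(Y)|/2$ non-zero segments, and every other inequality in the count is tight. In particular, these $d$ segments lie on distinct trails, whose other segments are all zero.

The unused edges of $\F$ join $v$ to a drain, so some $k\in\delta(Y)$ is unused by $\F$. Let $f$ be the edge of $N_0$ whose subdivision contains $k$. Form $N_1$ from $N_0$ by deleting $f$, making its ends and $v$ drains, and joining a new terminal $a$ to $v$ by an edge with label $1$. This network is solid and smaller than $N$, and $\F$ is a routing of it.

Use (F2) at $k$ and $v$ to reroute the $d$ segments of $\F'$. Discard the trail through $k$, and extend the other trail ending at $v$ to $a$, choosing $\alpha$ in (F2) so that the result is non-zero. This shows that $\nu(N_1)>\val(x)$. By induction, the profile of $\F$ is augmentable in $N_1$. Let $\F''$ be an augmented routing.

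Apply the same count to the non-zero trails of $\F''$, putting $a$ in $X$ and treating $av$ as an extra gate of $Y$. Every flexible component $Y'\neq Y$ still has fewer than $|\delta(Y')|/2$ non-zero segments. Indeed, if $Y'$ contains a vertex of the subdivided edge $f$, then $f$ contains an unused edge of $\delta(Y')$; otherwise Lemma~\ref{lem:easy}(b) applies. So $Y$ has $d$ non-zero segments, which use $av$ and all of $\delta(Y)-\{k\}$.

Restore $f$ as an unused edge. Then $v$ is the only vertex of $Y$ with odd unused degree, and $k$ is the only unused edge leaving $Y$. So unused edges join $v$ to $f$. Thus every unused component contains $v$ or a drain of $N_0$.

The profile of $\F''$ is $x+\chi_a+\chi_r$ for a terminal $r$ of $N$. If $r\neq i$, return $h$ to $v$ and use the feeder of $i$ in place of the edge $av$. Then $e_0$ is unused and joins $v$ to a drain, so $x+\chi_i+\chi_r$ is a profile of $N$. If $r=i$, use $e_0$ in place of $av$. Then $x+2\chi_i$ is a profile of $N^v$, and Lemma~\ref{lem:blossom} applies.
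\end{proof}

\begin{lemma}\label{lem:feeder}
Let $N$ be solid, and suppose that Theorem~\ref{thm:aug} holds for all smaller networks. If a routing $\F$ of $N$ has a feeder $T_0$ with at least two edges, then its profile $x$ is resolved.
\end{lemma}

\begin{proof}
Let $e_0=vi$ be the last edge of $T_0$, and let $h$ be the half-edge at $v$ which precedes it. Shift at $v$ so that the chosen label of $e_0$ is $1$. We may assume that $e_0$ is zero, since otherwise changing its label gives the profile $x+2\chi_i$. We may also assume that $x+2\chi_i$ is not a profile of $N^v$. This is clear if $v$ is a drain, and follows from Lemma~\ref{lem:blossom} otherwise.

We replace $v$ by a set $S$ of terminals to obtain a smaller solid network $N'$. If $v\in U$, make $v$ a terminal and move $h$ to a new terminal $i'$, so that $S=\{v,i'\}$. If $v\notin U$, explode $v$. In both cases delete $e_0$ and $i$, and in the second case delete the other end of $e_0$ too. By Lemma~\ref{lem:lift}, $\tau(N)\le\tau(N')$.

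Cut the trails of $\F$ at their visits to $v$. If $v\in U$, only $T_0$ is cut, and only once. If $v\notin U$, we can exclude the following three situations.
\begin{enumerate}
\item A feeder with sink $j\neq i$ visits $v$ with a colour other than $\omega$. Joining its first half to $T_0-e_0$ gives the profile $x+\chi_i+\chi_j$.
\item The feeder $T_0$ visits $v$ with a colour other than $\omega$. Continuing from that visit directly along $e_0$ gives the profile $x+2\chi_i$ in $N^v$.
\item A non-zero trail has two non-zero pieces. Take its initial part through the first such piece, and its final part from the last. Join one to $T_0-e_0$ and the other to $e_0$, and discard the middle. This also gives $x+2\chi_i$ in $N^v$.
\end{enumerate}
So every piece of a feeder is zero, and every non-zero trail has exactly one non-zero piece. Direct the other pieces of that trail towards it. We obtain a routing of $N'$ whose profile $x'$ agrees with $x$ outside $S$ and sums to $-1$ on $S$. In particular $\val(x')=\val(x)$. By induction, we may assume that $N'$ has a routing with profile $x'+\chi_s+\chi_t$. Let $\sigma\in\{-1,0,1\}$ be the sum of this profile on $S$.

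Identify $S$ to $v$ again. Treat $e_0$ as a feeder towards $i$ if $\sigma=-1$, as a feeder from $i$ if $\sigma=1$, and as unused if $\sigma=0$. Exactly half of the ends of trails at $v$ are now heads of feeders. Pair these with the other ends and concatenate. This produces feeders, zero circuits through $v$, and one non-zero trail for each old non-zero trail. If $v\in U$, at most one pair is formed. Discarding the circuits gives a routing $\F'$ of $N^v$. Its profile is $x+\chi_s+\chi_t$, where members of $S$ are read as $i$.

We are done unless $\F'$ has a stranded component $D$ in $N$. Then $v\in V(D)$ is sealed and $\sigma\neq0$. Also $\sigma\neq1$, by the assumption in the first paragraph. So $\sigma=-1$, the profile on $S$ is unchanged, and we may choose the pairing to match $h$ with $e_0$. If $D$ has a zero Eulerian circuit beginning at $v$, insert it into the feeder of $i$, and we are done. Otherwise $D$ is not just the union of the discarded circuits. Its other edges were joined to a drain of $N'$, which must be an unused terminal in $S$. Hence $\F$ leaves an edge at $v$ unused, and Lemma~\ref{lem:away} applies.
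\end{proof}

We now need Gallai's theorem~\cite{Gallai}. It states that the maximum number of vertex-disjoint paths between distinct vertices of $A$ in a graph $G$ is the minimum, over $Z\subseteq V(G)$, of $|Z|+\sum_Y\lfloor|Y\cap A|/2\rfloor$, where $Y$ ranges over the components of $G-Z$.

\begin{lemma}\label{lem:level}
Let $N$ be solid, and suppose that Theorem~\ref{thm:aug} holds for all smaller networks. Then $\tau(N)=\nu(N)$.
\end{lemma}

\begin{proof}
Consider two operations: making a sealed vertex a drain, and enlarging to $\Gamma$ the label set of an edge with a non-terminal end. Both preserve solidity and the degree sum of the non-terminals. We use induction on the number of available operations.

Suppose that one operation gives $N'$. If $\nu(N')\le\nu(N)$, we are done by Lemma~\ref{lem:lift}. Otherwise take a packing of size $\nu(N)+1$ in $N'$. For the first operation it has one stranded component in $N$; insert that component into a trail which meets it. For the second, give the edge one of its original labels. Either way we get a system in $N$, with nothing stranded, which has $\nu(N)$ non-zero trails and one zero trail. The zero trail has at least two edges. Move its last half-edge from its end $a$ to a new terminal $a'$, so that it becomes a feeder.

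By Lemma~\ref{lem:feeder}, the resulting profile is resolved. It is $0$ at $a$ and $-1$ at $a'$, so no augmentation is $1$ at both. The non-zero trails of an augmentation would therefore be a packing of size $\nu(N)+1$ in $N$. So there is no augmentation, and $\tau(N)\le\nu(N)$ by Lemma~\ref{lem:lift}(iv).

Now suppose that no operation is available. By Lemma~\ref{lem:lift}(iii), we may delete the zero edges between terminals. Then $W=V(G)$, and every $A$-trail can be given a non-zero weight. Form a graph $G^*$ on $U\cup E(G)$, where an edge of $G$ is adjacent to its ends in $U$ and to the edges with which it shares an end outside $U$. Vertex-disjoint paths between terminals in $G^*$ give a packing of the same size in $N$.

Choose a smallest minimizer $Z$ in Gallai's theorem for $G^*$. The neighbours in $G^*$ of an element of $E(G)$ are covered by two cliques. Removing such an element from $Z$ would merge at most two components, and so would increase the sum by at most one. Hence $Z\subseteq U$. Two terminals lie in the same component of $G^*-Z$ exactly when they do in $G-Z$. So $Z$ and $X=\emptyset$ show that $\tau(N)\le\nu(N)$.
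\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aug}]
Assume the theorem for all smaller networks, and let $\F$ be a routing of $N$ with profile $x$. By Lemma~\ref{lem:feeder}, we may assume that each feeder is a single edge $ai$ with sink $i$. This edge is zero, or else $x$ is augmentable. Delete it together with $i$, so that the profile becomes $0$ at $a$. Certificates pull back by Lemma~\ref{lem:lift}(iii). So do augmentations: restore the feeder if $a$ remains unused, and otherwise leave the edge unused. Thus we may assume that there are no feeders.

Let $I$ be the set of unused terminals. If $|I|\leq1$, take $X=Z=\emptyset$. Otherwise form $N^*$ by adding a set $A^*$ of $|I|-2$ terminals, each joined to every member of $I$ by an edge with label set $\Gamma$. Fix distinct $a,a'\in I$, and extend $\F$ by a matching to a packing $\F^*$ which uses all terminals but $a$ and $a'$. A larger packing would use every terminal, and its restriction to $N$ would augment $x$. So we may assume that $\F^*$ is maximum. The degree sum of the non-terminals is unchanged, so Lemma~\ref{lem:level} gives $\tau(N^*)=\val(x)+|A^*|$.

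Take a certificate attaining $\tau(N^*)$. The count in Lemma~\ref{lem:easy} is tight for $\F^*$. Hence $\F^*$ uses every vertex of $Z$ and every non-zero edge of $E(X)$, and each component which is not odd has at most one unoccupied gate. In particular $a,a'\notin Z$.

Suppose that $z\in A^*-Z$. The subdivided edge $az$ is unused by $\F^*$. Given a non-zero weight, it has a non-zero segment, which must belong to a component $Y$. This component contains a terminal or is covered by the segment, so it is not odd. Consider the two gates that Lemma~\ref{lem:easy}(a) assigns to the segment. The only gate on the subdivided edge which $\F^*$ can occupy is $z$. So one of the two is $z$, and the other is unoccupied. The same holds for $a'z$. Thus the component containing $z$ has two unoccupied gates, a contradiction.

So $A^*\subseteq Z$. Deleting $A^*$ and the subdivided new edges reduces $|Z|$ by $|A^*|$ and does not increase the rest of~\eqref{eq:value}. Hence $\tau(N)\le\val(x)$.
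\end{proof}

This also completes the proofs of Theorems~\ref{thm:flooding} and~\ref{thm:network}.

\section{Corollaries}\label{sec:cor}

In this section each arc of the given graph has a single label.

\subsection*{The flooding matroid}

We extend the definitions of~\cite{McCarty}. A \emph{representative} of a zero circuit in a flooding is a pair $(f,\alpha)$, where $f$ is an arc of the circuit and $\alpha$ is the colour with which its initial subtrail through $f$ arrives. A \emph{system of representatives} has one representative for each zero circuit.

\begin{proof}[Proof of Corollary~\ref{cor:matroid}]
Call a set \emph{independent} if it is contained in a system of representatives of an optimal flooding. Let $\Omega$ be the finite union of the independent sets. By Theorem~\ref{thm:aug} and Lemma~\ref{lem:leaf}, the minimum in Theorem~\ref{thm:flooding} is attained by some $(G',\gamma',X)$ even when only flexible components are counted as odd.

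A \emph{part} is an edge of $E(X)$, or a component of $G'-X$ with its incident edges. Form a graph $J$ by subdividing the edges of $E(X)$ and contracting the components. Each part $p$ becomes a vertex of some degree $2d_p$. Zero edges and flexible components are \emph{slack}. Put $r_p=d_p-1$ for slack parts and $r_p=d_p$ for the others. By the count in Lemma~\ref{lem:easy}, an optimal flooding has exactly $r_p$ non-zero segments in $p$, with one on each non-zero circuit and none on the zero circuits.

Say that $(f,\alpha)$ is \emph{located} in the part containing the edge of $G'$ which inherits the label of $f$, or of the pocket which $f$ meets. A zero circuit of an optimal flooding enters each segment with the colour $\omega$. So whether $(f,\alpha)$ represents it depends only on the route in $G$ of its segment in that part. For $S\subseteq V(J)-\{b\}$, put
\[
g(S)=\tfrac12|\delta_J(S)|-\sum_{p\in S}r_p,
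\]
where the sum is over the parts in $S$. We claim that $I\subseteq\Omega$ is independent if and only if, for every $S$, at most $g(S)$ of its elements are located in $S$.

The condition is necessary. The non-zero segments in $S$ and the elements of $I$ located in $S$ lie on distinct circuits, and each of these uses two edges of $\delta_J(S)$.

Conversely, assume the condition, and let $n_p$ elements of $I$ be located in $p$. Then $n_p\le d_p-r_p$. By Menger's theorem, $J$ has edge-disjoint paths from $b$ of which $2(r_p+n_p)$ end at each part $p$. The remaining edges split into circuits. Insert those which avoid $b$ into the other trails, one at a time, and cut the rest at $b$. Now a part is passed through once if it is slack and $n_p=0$, and is not passed through otherwise.

Expand a part which is passed through by a partition whose zero segment matches the passage; for a component this exists by (F1). Expand a part containing an element of $I$ as in an optimal flooding in which that element is a representative. Expand every other part as in any optimal flooding. The trails from $b$ then consist of zero segments, and the remaining segments join them in pairs. We obtain a flooding with $\sum_p r_p=\tilde\nu(G,\gamma,b)$ non-zero circuits, in which the elements of $I$ represent distinct zero circuits. This proves the claim.

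The function $g$ is integral and submodular, and it is non-negative because the empty set is independent. For $I\subseteq\Omega$, let $\rho(I)$ be the minimum of $g(S)$ over the sets $S$ containing all locations of elements of $I$. Then $\rho$ is integral, non-decreasing, and submodular, with $\rho(\emptyset)=0$. By the claim, $I$ is independent exactly when $|I'|\le\rho(I')$ for all $I'\subseteq I$. For any such function, these are the independent sets of a matroid~\cite{EdmondsSub}.
\end{proof}

\subsection*{Disjoint paths and the Erd\H{o}s--P\'osa property}

We check that Theorem~\ref{thm:network} contains the known theorem on vertex-disjoint paths. An \emph{$A$-path} is an $A$-trail with no repeated vertex.

\begin{corollary}[\cite{CGGGLS,Pap}]
The maximum number of vertex-disjoint non-zero $A$-paths equals the minimum, over all shiftings outside $A$ and all sets $A'\supseteq A$, of the maximum number of vertex-disjoint $A'$-paths which use no zero edge of $E(A')$.
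\end{corollary}

\begin{proof}
Every non-zero $A$-path contains a non-zero $A'$-path, which gives one inequality. For the other, take $U=W=V(G)$, so that the network is its own core, and take an optimal certificate. Use its shifts at the vertices of $G$. Let $A'$ consist of the vertices of $G$ which are gates or lie in $X\cup Z$.

Consider an $A'$-path which avoids $Z$ and is not a zero edge. Suppose that it has an internal vertex in $G$. This vertex lies in a component which is not odd, and following the path from it in both directions we find two gates of that component. If instead the path is a single non-zero edge, it has a non-zero segment. As in Lemma~\ref{lem:easy}, this segment is a non-zero edge of $E(X)$ or contains two gates of a component which is not odd. So the number of disjoint paths is at most~\eqref{eq:value}.
\end{proof}

Finally, McCarty's covering bound holds for all groups, by the argument that she gives for $\mathbb{Z}_2$. Her examples~\cite{McCarty} show that the constant cannot be improved.

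\begin{corollary}
If $G$ is Eulerian and $4$-edge-connected, then some set of at most $3\tilde\nu(G,\gamma,b)$ edges meets every non-zero circuit which begins at $b$.
\end{corollary}

\begin{proof}
Take a minimizer in Theorem~\ref{thm:flooding}. An odd component with $|\delta(Y)|=2$ consists of subdividing vertices, and the segment through it is zero. For every other component $Y$, select all but one edge of $\delta(Y)$. Also select the non-zero edges of $E(X)$. Every non-zero segment contains a selected edge. A component with $|\delta(Y)|=2d$ accounts for $2d-1$ selected edges. This is at most $3d$, and it is at most $3(d-1)$ when $d\geq2$. The corresponding edges of $G$ form the required set.
\end{proof}

\end{document}
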